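\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{con}[thm]{Convention}
\newenvironment{pf}{\noindent{\em Proof: }}{\qed\medskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\s}{\mathbb S}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ll}{\mathbf L}
\newcommand{\Sb}{\mathbf S}
\newcommand{\E}{\mathcal E}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mm}[2]{\mathcal M_{{#1},{#2}}}
\newcommand{\Hhm}[2]{\mathcal H_{{#1},{#2}}}
\newcommand{\Mmb}[2]{\overline{\mathcal M}_{{#1},{#2}}}

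\begin{document}
\pagestyle{plain}

\title{Integral cohomology of moduli spaces of stable curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\leq 12$ we determine the cohomology with coefficients in $\Z[1/210]$ of the moduli space of stable $n$-pointed curves of genus $3$, with its Hodge and Galois structure. It is torsion free, its even part is generated by algebraic cycles, and its odd part is a direct sum of Tate twists of the lattice attached to the cusp form of weight $12$. This description fails for every $n\geq13$, and each of the primes $2$, $3$, $5$ and $7$ has to be inverted.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Mmb gn$ be the moduli stack of stable $n$-pointed curves of genus $g$, and let $\Mm gn$ be its open substack of smooth curves. The cohomology of $\Mmb gn$ carries a Hodge structure, a Galois action and an action of the symmetric group $\s_n$. In this article we study these structures in genus $3$ without passing to rational coefficients.

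With rational coefficients a good deal is known. Getzler and Looijenga \cite{GL} treated $n\leq1$, and Bergstr\"om \cite{B} reached $n\leq5$ by counting pointed plane quartics over finite fields. Bergstr\"om and Faber \cite{BF} found the semisimplified Galois representations for $n\leq14$, assuming a conjecture from the Langlands program. Canning and Larson \cite{CL} proved that the cohomology of $\Mmb3n$ is tautological for $n\leq8$. Their results on $\Mm3n$ also make that conjecture unnecessary for $n\leq11$, see \cite{CLP}.

These results give no information about torsion, or about the lattice formed by the integral classes. For unpointed curves there are computations of Chow rings, by Pernice \cite{P} for $\overline{\mathcal M}_3$ with $6$ inverted and by Bishop \cite{Bi} for $\mathcal M_3$. We will show that for every $n\leq12$ the primes at which $H^*(\Mmb3n,\Z)$ has torsion are precisely $2$, $3$, $5$ and $7$. Away from these primes we identify the Hodge structures and the Galois modules themselves, and not only their semisimplifications. The statements are found in Section~\ref{sec-results}.

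The method is to write the diagonal of $\Mmb3{12}$ as a sum of correspondences passing through compactified powers of the universal elliptic curve, see Section~\ref{sec-prel}. This is an argument in the style of Bloch and Srinivas \cite{BS}. The form we use is a variant of the Chow--K\"unneth generation property of \cite{T} and \cite{BaS}, which Canning and Larson applied to $\Mmb gn$ with rational coefficients. Hyperelliptic curves are treated in Section~\ref{sec-hyp}. In genus $2$ we need thirteen marked points, where \cite{CL} has ten, and we get them from the classical relation between intersections of quadrics and double covers (cf.\ \cite{Te}). In Section~\ref{sec-quart} we treat plane quartics. For up to eleven points the argument is that of \cite{CL}, and the twelfth point brings in plane cubics. The boundary is added in Section~\ref{sec-bound}. Finally, in Section~\ref{sec-ell} we compute the cohomology of the compactified $k$th power of the universal elliptic curve. For the part cut out by Scholl's projector and primes larger than $k$ this goes back to \cite{Sch} and \cite{N}. We need the prime $11$ for $k$ up to $13$, and so we give a direct argument.

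\section{Cohomology of the moduli space of stable curves of genus $3$}\label{sec-results}
\begin{ntn}
Put $R:=\Z[1/210]$. Cohomology means singular cohomology of the complex points of a stack over $\Q$. A \emph{lattice} is a free $R$-module $H$ of finite rank, with a Hodge structure on $H\otimes\Q$ and an action of $\mathrm{Gal}(\bar\Q/\Q)$ on $H\otimes_\Z\Z_\ell$ for every prime $\ell$. Morphisms of lattices respect all of these structures.

Put $\Ll:=H^2(\Pb^1,R)$. Let $\pi:\E\to\Mm11$ be the universal elliptic curve, let $\V:=R^1\pi_*R$, and write $H^1_!$ for the image of $H^1_c$ in $H^1$. Then
$$\Sb:=H^1_!(\Mm11,\Sym^{10}\V)$$
is a lattice of rank $2$ (see Section~\ref{sec-ell}), attached to the cusp form of weight $12$.
\end{ntn}

\begin{thm}\label{thm-main}
Let $n\leq12$. For every $i$ there is an $R[\s_n]$-module $A_{n,i}$, free of finite rank over $R$, and an $\s_n$-equivariant isomorphism of lattices
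$$H^i(\Mmb3n,R)\cong\begin{cases}A_{n,i}\otimes\Ll^{i/2}&\text{if $i$ is even};\\ A_{n,i}\otimes\Ll^{(i-11)/2}\otimes\Sb&\text{if $i$ is odd}.\end{cases}$$
The groups of even degree are generated over $R$ by algebraic cycles defined over $\Q$.
\end{thm}

The automorphism group of a stable pointed curve of genus $3$ has order divisible only by primes up to $7$. The theorem therefore also holds for the coarse moduli space.

\begin{rmk}
The characters of the modules $A_{n,i}$ are given in \cite{GL} and \cite{B} for $n\leq5$. For larger $n$ they are computed in \cite{BF}, from point counts, once the possible irreducible constituents are known. The conjecture assumed there serves to provide the list of constituents, and for $n\leq12$ Theorem~\ref{thm-main} replaces it. If $n\leq10$ then $n!$ is a unit in $R$, and $A_{n,i}$ is determined by its character. For example, by \cite{B} the group $H^8(\Mmb32,R)$ is the sum of $100$ invariant and $42$ anti-invariant copies of $\Ll^4$.
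\end{rmk}

Neither the ring nor the range in Theorem~\ref{thm-main} can be improved.

\begin{prop}\label{prop-sharp}
For every $n$ and every $p\in\{2,3,5,7\}$ there is $p$-torsion in $H^*(\Mmb3n,\Z)$. For every $n\geq13$ we have $H^{18,1}(\Mmb3n)\neq0$.
\end{prop}
\begin{pf}
There is a stable curve of genus $3$ with an automorphism of order $p$ that fixes a smooth point and acts nontrivially on the differentials. We may take $y^2=x^7+1$ for $p=2,7$, the curve $y^3=x^4+1$ for $p=3$, and $y^2=x^5+1$ with an elliptic tail at infinity for $p=5$. Put the marking at the fixed point if $n=1$, and put the markings on a rational tail attached there if $n\geq2$. Some Chern class $\lambda_i$ of the Hodge bundle then pulls back to a non-nilpotent element of $H^*(B(\Z/p),\F_p)$. A high power of $\lambda_i$ is thus a torsion class that is nonzero modulo $p$.

There is a nonzero holomorphic $17$-form $\omega$ on $\Mmb2{14}$, see \cite[Section 3]{FP}. It restricts to zero on the boundary, which has dimension $16$. For the gluing map $\xi:\Mmb2{14}\times\Mmb11\to\Mmb3{13}$ the excess intersection formula therefore gives
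$$\xi^*\xi_*(\omega\otimes1)=-\omega\psi\otimes1-\omega\otimes\psi\neq0,$$
where $\psi$ denotes the cotangent class at the node on either side. The class $\xi_*(\omega\otimes1)$ has type $(18,1)$, and its pull-back to $\Mmb3n$ is nonzero for all $n\geq13$.
\end{pf}

We do not compute the torsion at the four small primes. Nor do we know whether $H^*(\Mmb3n,R)$ is torsion free for $n=13$ and $14$. Our method would need this to be known first for $\Mmb2{14}$.

\section{Preliminaries}\label{sec-prel}
\begin{con}
A stack is a quotient stack of finite type over $\Q$. We write $\CH(Z)$ for the sum of the Chow groups of $Z$ in the sense of \cite{EG}, tensored with $R$.
\end{con}

Let $\E^k$ be the $k$th fibre power of $\E$ over $\Mm11$. Adding a full level $3$ structure gives a smooth variety $U_k$ with an action of $G_k:=\GL_2(\F_3)$, and $\E^k=[U_k/G_k]$. The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ triangulate $\mathbb R^k$. This triangulation is unimodular, periodic and invariant under $-1$. By Mumford's construction \cite{M} it defines a smooth projective $G_k$-equivariant compactification $X_k$ of $U_k$. The fibre of $X_k$ over a cusp is a reduced divisor with simple normal crossings. Its dual complex is the triangulated torus $\mathbb R^k/3\Z^k$, and its closed strata are smooth projective toric varieties.

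\begin{dfn}
A \emph{test pair} $(Y,G)$ is a product, possibly empty, of pairs $(X_k,G_k)$ with $k\leq13$, in which at most one factor has $k\geq10$. It is \emph{small} if no factor has $k\geq10$.
\end{dfn}

Let $Z$ and $T$ be stacks. Since $Y$ is smooth and projective, classes $\gamma\in\CH(Z\times Y)$ and $a\in\CH(Y\times T)$ have a composite
$$\gamma\circ a:=\mathrm{pr}_*\Delta_Y^!(\gamma\times a)\in\CH(Z\times T).$$

\begin{dfn}
A class in $\CH(Z\times T)$ is \emph{good} if it is a sum of composites $\gamma\circ a$, where $(Y,G)$ is a test pair and $\gamma$ is $G$-invariant. The stack $Z$ is \emph{good} if all classes in $\CH(Z\times T)$ are good, for every $T$. We say \emph{very good} if small test pairs suffice.
\end{dfn}

Flat pull-back, pull-back along a regular embedding, representable proper push-forward and Chern classes, applied to the factor $Z$, commute with composition. Hence they preserve good classes and very good classes.

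\begin{lem}\label{lem-rules}
The following statements hold, and \emph{(1)--(4)} also hold with ``very good'' in place of ``good''.
\begin{enumerate}
\item An open substack of a good stack is good. A stack with a stratification into good stacks is good.
\item An affine or projective bundle over a good stack is good.
\item If $P\to Z$ is a torsor under a product of general linear groups, then $P$ is good if and only if $Z$ is good.
\item Let $Z'\to Z$ be representable, finite and surjective, with $Z'$ good. If the map is \'etale of degree invertible in $R$, or if its geometric fibres have at most ten points, then $Z$ is good.
\item The product of a good stack and a very good stack is good.
\item The stack $\E^k$ is good for $k\leq13$ and very good for $k\leq9$.
\end{enumerate}
\end{lem}
\begin{pf}
(1) Restriction to an open substack is surjective. A good class on an open substack lifts to a good class, because we can lift $\gamma$ and average over $G$. Now use the excision sequence.

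(2) The Chow groups of the bundle are generated by pull-backs and their products with powers of the hyperplane class.

(3) We may assume that the group is $\GL_r$. Then $P$ is open in a vector bundle over $Z$, which gives one implication. Conversely, $\CH(P\times T)$ is the quotient of $\CH(Z\times T)$ by the images of $c_1,\dots,c_r$, see \cite{V}, and good classes lift as in (1). So a class on $Z\times T$ is a good class plus Chern classes applied to classes of larger dimension. We conclude by descending induction on the dimension.

(4) Push-forward is surjective. In the second case this is because every integral cycle is the image of an integral cycle under a map of degree at most ten, and this degree is a unit in $R$.

(5) A class on $Z\times Z'\times T$ is a sum of classes $\gamma\circ a$ with $a$ on $Y\times Z'\times T$. Each $a$ is a sum of classes $\gamma'\circ a'$ with $a'$ on $Y'\times Y\times T$ and $Y'$ small. This gives a sum of classes $(\gamma\times\gamma')\circ a'$.

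(6) A class on $\E^k\times T$ is the push-forward of the restriction to $U_k\times T$ of a class $a$ on $X_k\times T$. It equals $\gamma\circ a$, where $\gamma$ is the graph of the finite map $U_k\to\E^k$.
\end{pf}

The next two propositions are proved in Sections~\ref{sec-bound} and~\ref{sec-ell} respectively.

\begin{prop}\label{prop-good}
The stack $\Mmb3{12}$ is good.
\end{prop}

\begin{prop}\label{prop-KS}
Let $k\leq13$. Then $H^j(X_k,R)^{G_k}$ is torsion free. If $j$ is even it is generated by algebraic cycles defined over $\Q$. If $j$ is odd it is a direct sum of copies of $\Ll^{(j-11)/2}\otimes\Sb$.
\end{prop}

\noindent{\em Proof of Theorem~\ref{thm-main}: }
By Proposition~\ref{prop-KS}, a pair $(X_k,G_k)$ with $k\leq9$ has no invariant odd cohomology, since $X_k$ has dimension less than $11$. The K\"unneth formula then shows that the conclusion of Proposition~\ref{prop-KS} holds for every test pair.

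Put $X:=\Mmb3{12}$. The orders of its stabilizers are units in $R$. Hence $H^*(X,R)$ satisfies Poincar\'e duality, correspondences act on it, and the diagonal acts as the identity. Applying Proposition~\ref{prop-good} with $T=X$, we write the diagonal as a finite sum $\sum\gamma_\nu\circ a_\nu$ with homogeneous $\gamma_\nu$ and $a_\nu$. Since $\gamma_\nu$ is invariant, we may average $a_\nu$ over $G_\nu$. The identity then factors as
$$H^i(X,R)\longrightarrow\bigoplus_\nu H^{i-2d_\nu}(Y_\nu,R)^{G_\nu}\otimes\Ll^{d_\nu}\longrightarrow H^i(X,R)$$
for some integers $d_\nu$, and both maps are algebraic correspondences over $\Q$. The same follows for all $n\leq12$. Indeed, the universal curve $f:\Mmb3{n+1}\to\Mmb3n$ satisfies $f_*(c_1(\omega_f)\cdot f^*x)=4x$.

This proves the statement about cycles. It also shows that $H:=H^i(\Mmb3n,R)$ is a direct summand of a power of $M$, where $M$ is $\Ll^{i/2}$ or $\Ll^{(i-11)/2}\otimes\Sb$. The Galois representation attached to the cusp form of weight $12$ is absolutely irreducible, so $\mathrm{End}(M)=R$ in both cases. As $R$ is a principal ideal domain, $H$ is itself a power of $M$. We can thus take $A_{n,i}:=\mathrm{Hom}(M,H)$, with the evaluation map as the isomorphism. \qed

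\section{Hyperelliptic curves}\label{sec-hyp}
\begin{dfn}
Let $B_m$ be the variety of $m$-tuples $v=(v_1,\dots,v_m)$ of pairwise independent nonzero vectors in $\Ab^2$. For even $d\geq0$ put
$$Y_{d,m}:=\{(v,f,y):v\in B_m,\ f\text{ a binary form of degree }d,\ y\in\Ab^m,\ y_i^2=f(v_i)\}.$$
Let $Y^\circ_{d,m}$ be the open subset where all $y_i$ are nonzero.
\end{dfn}

Let $m\geq1$. The group $\GL_2\times\Gm^{m-1}\times\Gm$ acts on $Y_{d,m}$ by changing coordinates, by scaling $v_2,\dots,v_m$ (and the $y_i$ accordingly), and by $(f,y)\mapsto(u^2f,uy)$. The quotient of the locus where $f$ is square-free is the stack of smooth double covers of a line with $d$ branch points and with $m$ marked points in distinct fibres.

\begin{lem}\label{lem-low}
The varieties $Y^\circ_{0,m}$ and $Y^\circ_{2,m}$ are very good, and $Y^\circ_{4,12}$ is good.
\end{lem}
\begin{pf}
The variety $Y^\circ_{0,m}$ is a disjoint union of copies of $B_m\times\Gm$.

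For $d=2$ and then for $d=4$, consider first the closed locus where $f=l^2h$ for some linear form $l$. Choosing $l$ up to a scalar defines a finite surjection onto this locus with at most two points in each fibre. Choosing $l$ itself, and putting $y_i'=y_i/l(v_i)$, gives a $\Gm$-torsor over the source which is open in $Y^\circ_{d-2,m}\times\Ab^2$. So this locus is very good by Lemma~\ref{lem-rules}.

Now let $f$ be square-free. If $d=2$, the choice of a factorization $f=l_1l_2$ is a $\Gm$-torsor over a double cover. The functions $l_1,l_2,l_1(v_i),y_i$ identify it with an open subset of an affine space. If $d=4$ and $m=12$, the quotient stack described above classifies curves of genus $1$ with points $p_1,\dots,p_{12}$ and a pencil of degree $2$. Taking $p_1$ as the origin and writing the pencil as $|p_1+p_0|$, we see that it is open in $\E^{12}$.
\end{pf}

The group $\mu:=\{\pm1\}^m$ acts on $Y_{d,m}$ by changing the signs of the $y_i$. Let $\chi$ be its character given by the product of all the signs.

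\begin{lem}\label{lem-dual}
Let $m\geq d+2$ be even and put $e:=m-d-2$. If $Y^\circ_{e,m}$ is good (resp.\ very good), then so is every class in the $\chi$-eigenspace of $\CH(Y_{d,m}\times T)$.
\end{lem}
\begin{pf}
Put $D_i:=\prod_{j\neq i}\det(v_i,v_j)$. By Lagrange interpolation, the $y_i^2$ are the values at the $v_i$ of a form of degree $d$, which is then unique, if and only if
\begin{equation}\label{eq-quad}
\sum_{i=1}^m\frac{g(v_i)}{D_i}\,y_i^2=0
\end{equation}
for all binary forms $g$ of degree $e$. So $Y_{d,m}$ is the cone over the subscheme $Z\subset B_m\times\Pb^{m-1}$ defined by these $e+1$ quadrics. The group $\mu$ acts trivially on the vertex, and hence it is enough to prove the statement for $Z$.

The scheme $Z$ is a smooth complete intersection. For at a singular point there would be a nonzero $g$ with $g(v_i)y_i=0$ for all $i$, and the nonzero form $fg$ of degree $m-2$ would have $m$ roots. Let $Q\subset B_m\times\Pb^e\times\Pb^{m-1}$ be the hypersurface of triples $(v,g,y)$ satisfying \eqref{eq-quad}. It is then smooth too. Let $\iota:\Pb^e\times Z\to Q$ be the inclusion and $q:\Pb^e\times Z\to Z$ the projection. The normal bundle of $\iota$ restricts to $\Omega_{\Pb^e}(1)$ on the fibres of $q$, so $q_*\iota^*\iota_*q^*=(-1)^e$. Thus $q_*\iota^*$ is surjective and $\mu$-equivariant, and it is enough to prove the statement for $Q$.

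On the closed subset of $Q$ where $g(v_i)=0$, the sign change of $y_i$ is part of an action of $\Gm$. It therefore acts trivially on the Chow groups, and this subset contributes nothing to the $\chi$-eigenspace. Since good classes lift, we may replace $Q$ by its part $Q^\circ$ over the open set $P\subset B_m\times\Pb^e$ where all $g(v_i)$ are nonzero.

Let $\tilde P\to P$ be the \'etale cover with group $\mu/\{\pm1\}$ given by
$$(z_1^2:\dots:z_m^2)=\bigl((-1)^ig(v_i)/D_i\bigr)_{i=1}^m.$$
The substitution $w_i=z_iy_i$ identifies the pull-back of $Q^\circ$ with $Q_0\times\tilde P$, where $Q_0$ is the split quadric $\sum(-1)^iw_i^2=0$. This quadric is cellular, and the $\chi$-eigenspace of $\CH(Q_0)$ is generated by the difference $\rho$ of its two rulings. So the $\chi$-eigenspace of $\CH(Q^\circ\times T)$ is generated by push-forwards of classes $\rho\times z$ with $z\in\CH(\tilde P\times T)$. The deck transformations in $\ker\chi$ fix $\rho$. By averaging we may therefore assume that $z$ is pulled back from the double cover $P':=\tilde P/\ker\chi$ of $P$.

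It remains to see that $P'$ is good (resp.\ very good). Since $m$ is even,
$$\prod_i(-1)^iD_i=\prod_{i<j}\det(v_i,v_j)^2.$$
Hence $P'$ is obtained by adjoining a square root of $\prod_ig(v_i)$. It is thus the quotient of $Y^\circ_{e,m}/\Gm$ by a free action of a $2$-group, and Lemma~\ref{lem-rules} applies.
\end{pf}

Let $\Hhm gm\subset\Mm gm$ be the hyperelliptic locus.

\begin{lem}\label{lem-hyp}
The stacks $\Mm2m$ and $\Hhm3m$ are good for $1\leq m\leq13$, and $\Mm2m$ is very good for $1\leq m\leq11$.
\end{lem}
\begin{pf}
Stratify by specifying which pairs of marked points are conjugate, and forget one point of each such pair. By Lemma~\ref{lem-rules} it is then enough to prove the corresponding statements for $Y_{6,m}$ and $Y_{8,m}$. We use induction on $m$. If $m\leq d+1$ then $Y_{d,m}$ is an affine bundle over $B_m\times\Ab^m$.

For larger $m$, decompose $\CH(Y_{d,m}\times T)$ into eigenspaces for $\mu$. Forgetting $y_i$ is a flat double cover of an open subset of $Y_{d,m-1}\times\Ab^2$, and a class invariant under the $i$th sign change is pulled back from there. This leaves only the character $\chi$. If $m$ is odd then its eigenspace is zero, since $y\mapsto-y$ is part of an action of $\Gm$. If $m$ is even we apply Lemmas~\ref{lem-dual} and~\ref{lem-low}. Here $e$ is $0$ or $2$, except for $(d,m)=(6,12)$, where $e=4$.
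\end{pf}

\section{Quartic curves}\label{sec-quart}
Lemma~\ref{lem-hyp} does not cover the boundary stratum of $\Mmb3{12}$ that comes from $\Mm2{14}$. We avoid this stratum by treating its curves together with the smooth ones. First we need a lemma on cubics.

\begin{lem}\label{lem-cubic}
The variety $K$ of reduced plane cubics with eleven distinct smooth marked points is good.
\end{lem}
\begin{pf}
A smooth cubic with points $p_1,\dots,p_{11}$ is embedded by $|2p_1+p_0|$ for a unique point $p_0$. The tuples $(p_0,\dots,p_{11})$, with $p_1$ as the origin, form an open substack of $\E^{11}$. Over it, the frame bundle of $H^0(\mathcal O(2p_1+p_0))$ is a $\Gm$-torsor over the locus of smooth cubics in $K$. This locus is therefore good.

For a singular cubic choose a singular point $s$. This defines a finite surjection with at most three points in each fibre. Over each affine cell of $\Pb^2$ we can move $s$ to $(0:0:1)$, so we may assume that $s$ is this point. The cubic then has an equation $z\,q(x,y)+c(x,y)$. Projection from $s$ makes $\Pb^2\setminus\{s\}$ a line bundle over $\Pb^1$. Let $t_i\in\Pb^1$ be the image of $p_i$.

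Stratify by the set $I:=\{i:q(t_i)=0\}$ and by the coincidences among the $t_i$ with $i\in I$. If $i\notin I$ then $p_i$ is determined by $t_i$ and the cubic. If $i\in I$ then $c(t_i)=0$, and $p_i$ varies freely in its fibre. The pairs $(q,c)$ that vanish at a given number of distinct points form a vector bundle. So each stratum is open in a tower of projective bundles and line bundles over an open subset of a power of $\Pb^1$.
\end{pf}

Let $\Mm3m'\subset\Mmb3m$ be the open substack of irreducible curves with at most one node.

\begin{lem}\label{lem-quart}
The stack $\Mm3m'$ is good for $1\leq m\leq12$.
\end{lem}
\begin{pf}
The closed locus where the dualizing sheaf is not very ample consists of $\Hhm3m$ and of the curves of genus $2$ with two conjugate points identified. The latter locus has an \'etale double cover which is open in $\Mm2{m+1}$. Both are good by Lemma~\ref{lem-hyp}.

The remaining curves are plane quartics. Let $N\subset\Pb^{14}\times(\Pb^2)^m$ be the variety of integral quartics $C$, smooth or with a single node, together with $m$ distinct smooth points $p_i$. The frame bundle of the Hodge bundle is a $\Gm$-torsor over $N$, so we must show that $N$ is good.

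Put $D:=p_1+\dots+p_m$. We have $\omega_C=\mathcal O_C(1)$, and every section of $\mathcal O_C(j)$ comes from the plane. By Serre duality, the points fail to impose independent conditions on quartics if and only if $H^0(C,\mathcal O_C(-3)(D))\neq0$. This never happens for $m\leq11$. For $m=12$ it happens precisely on the closed subset $\Sigma\subset N$ where $D$ is cut out by a cubic. The locus in $N$ where the conditions are independent is open in a projective bundle over an open subset of $(\Pb^2)^m$, and so it is good.

At a point of $\Sigma$ the cubic is unique and meets $C$ transversally. It is therefore smooth at the $p_i$, and it is reduced since each of its components meets $C$. The point $p_{12}$ is determined by $C$, the cubic and $p_1,\dots,p_{11}$. These eleven points impose independent conditions on quartics, as we have just seen. Hence $\Sigma$ is open in a $\Pb^3$-bundle over an open subset of $K$, and it is good by Lemma~\ref{lem-cubic}.
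\end{pf}

\section{The boundary}\label{sec-bound}
\noindent{\em Proof of Proposition~\ref{prop-good}: }
By Lemma~\ref{lem-quart} it is enough to consider the strata
$$\mathcal M_\Gamma=\Bigl[\prod_v\Mm{g_v}{n_v}\Big/\mathrm{Aut}(\Gamma)\Bigr]$$
of $\Mmb3{12}$ that lie outside $\Mm3{12}'$. The group $\mathrm{Aut}(\Gamma)$ embeds in the automorphism group of a stable graph of genus $3$ without legs. Such a graph has at most six edges, so the order of $\mathrm{Aut}(\Gamma)$ is a unit in $R$. By Lemma~\ref{lem-rules}(4) we may therefore replace $\mathrm{Aut}(\Gamma)$ by any subgroup.

The positive integers $w_v:=2g_v-2+n_v$ have sum $16$. For the factors we know the following:
\begin{itemize}
\item[$\star$] $\Mm0m$ is open in an affine space, and so it is very good;
\item[$\star$] $\Mm1m$ is open in $\E^{m-1}$, and so it is very good for $m\leq10$ and good for $m\leq14$;
\item[$\star$] $\Mm2m$ is very good for $1\leq m\leq11$ and good for $1\leq m\leq13$;
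\item[$\star$] $\Mm3m$ is good for $1\leq m\leq12$.
\end{itemize}
If there is a vertex of genus $3$ then all the others have genus $0$, and the product is good. Otherwise, at most one vertex has $w_v\geq11$, and the factors of all other vertices are very good. The product is then good, except possibly when some $(g_v,n_v)$ is $(2,14)$, $(1,15)$ or $(1,16)$. The first of these is the stratum of irreducible curves with one node, which lies in $\Mm3{12}'$.

If $(g_v,n_v)=(1,15)$ then there is one other vertex, of type $(0,3)$ or $(1,1)$. Since the genus is $3$, either $v$ has a loop or it is joined to a vertex of type $(0,3)$ by three edges. In both cases $\mathrm{Aut}(\Gamma)$ contains an involution that transposes two points $p,q$ on the first factor and acts trivially on the second. Take another marked point as the origin and replace $\{p,q\}$ by the sum $p+q$. This shows that the quotient of $\Mm1{15}$ by the transposition is open in a $\Pb^1$-bundle over $\E^{13}$. Hence it is good, and so is $\mathcal M_\Gamma$.

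If $(g_v,n_v)=(1,16)$ then $v$ is the only vertex and it has two loops. In the same way, the quotient of $\Mm1{16}$ by the two transpositions is open in a $(\Pb^1\times\Pb^1)$-bundle over $\E^{13}$. \qed

\section{Elliptic curves}\label{sec-ell}
In this section we prove Proposition~\ref{prop-KS}. Fix $k\leq13$ and drop it from the notation for $X_k$, $U_k$ and $G_k$. Cohomology has coefficients in $R$.

\subsection{The smooth fibre}
The cohomology of a smooth fibre $E^k$ is the exterior algebra $\Lambda$ on classes $e_1,f_1,\dots,e_k,f_k$. Near a cusp we choose these so that the monodromy fixes $e_i$ and sends $f_i$ to $f_i+3e_i$. Let $\Lambda^{a,b}$ be the part of degree $a$ in the $e_i$ and degree $b$ in the $f_i$. Let $D$ be the derivation with $De_i=0$ and $Df_i=e_i$. The invariants of the local monodromy form the subring $\ker D$.

\begin{lem}\label{lem-D}
The map $D:\Lambda^{a,b}\to\Lambda^{a+1,b-1}$ is surjective for $a\geq b$. The ring $\ker D$ is generated by the $e_i$ and the classes $\omega_{ij}:=e_if_j+e_jf_i$.
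\end{lem}
\begin{pf}
Fix which indices occur twice in a monomial, and which $r$ indices occur once. Such a monomial is described by the subset of these $r$ indices at which $f_i$ occurs. The map $D$ sends a subset of size $c$ to the sum of its subsets of size $c-1$.

If $a\geq b$ then $r\geq2c$, and so $c\leq6$. Given a set $I$ of size $c-1$, choose a disjoint set $J$ of size $c$. Let $s_j$ (resp.\ $t_j$) be the sum of the subsets of $I\cup J$ of size $c$ (resp.\ $c-1$) having $j$ elements in $J$. Then
$$Ds_j=j\,t_j+(c-j+1)\,t_{j-1}\quad\text{for }1\leq j\leq c,$$
with $t_c=0$. The numbers $1,\dots,c$ are units, so by descending induction $t_0=I$ is in the image.

Over $\Q$, the kernel of $D$ on the subsets of size $c$ is zero if $2c>r$, and otherwise it is the Specht module of shape $(r-c,c)$. Its polytabloids are, up to sign, products of classes $\omega_{ij}$ and $e_i$. The standard polytabloids are linearly independent over every field \cite[Section 8]{J}, so they generate the kernel over $R$. Finally, an index occurring twice contributes $e_if_i=\omega_{ii}/2$.
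\end{pf}

The $\omega_{ij}$ are linear combinations of the classes of the divisors $p_i=p_j$ and $p_i=0$, and these divisors extend to $X$. The invariants of the global monodromy are the $\SL_2$-invariants. They form the subring $\ker D\cap\bigoplus_b\Lambda^{b,b}$, which by the lemma is generated by the $\omega_{ij}$.

\subsection{The singular fibre}
Let $F$ be the fibre of $X$ over a complex cusp, and let $\tilde F$ be the disjoint union of its components. Put $W:=\ker(H^*(F)\to H^*(\tilde F))$. Let $\mathrm{sp}:H^*(F)\to\ker D$ be the specialization map, and let $\mathrm{sp}^+$ be its composite with the projection to $\ker D\cap\bigoplus_{a>b}\Lambda^{a,b}$.

\begin{lem}\label{lem-F}
The module $H^*(F)$ is free, and its image in $H^*(\tilde F)$ is a direct summand. The map $\mathrm{sp}$ is surjective, and $\mathrm{sp}^+$ restricts to an isomorphism on $W$.
\end{lem}
\begin{pf}
Let $\mathbb T:=\mathbb R^k/3\Z^k$ with its triangulation, and let $F_\sigma$ be the closed stratum of a simplex $\sigma$. The Mayer--Vietoris spectral sequence for $F$ has $E_2^{a,2b}=H^a(\mathbb T,\mathcal H^b)$, where $\mathcal H^b$ is the coefficient system $\sigma\mapsto H^{2b}(F_\sigma)$. Its odd rows vanish.

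Let $\mathcal A$ be the local system on $\mathbb T$ of affine functions with coefficients in $R$. Let $\mathcal P(\sigma)=\bigoplus_i\mathcal P^i(\sigma)$ be the Stanley--Reisner ring of the closed star of $\sigma$, with a variable $x_v$ for each vertex $v$. An affine function $l$ defines the element $\sum_vl(v)x_v$. By the description of the cohomology of a smooth toric variety \cite{Da}, a basis of $\mathcal A$ gives a regular sequence in $\mathcal P(\sigma)$ with quotient $H^*(F_\sigma)$. We get exact Koszul complexes
$$0\to\wedge^b\mathcal A\to\wedge^{b-1}\mathcal A\otimes\mathcal P^1\to\dots\to\mathcal P^b\to\mathcal H^b\to0.$$
A monomial with support $\tau$ is nonzero in $\mathcal P(\sigma)$ precisely when $\sigma$ lies in the closed star of $\tau$. So for $i>0$, the system $\mathcal P^i$ is a direct sum of constant systems on closed stars. These are contractible, and hence the terms $\wedge^{b-i}\mathcal A\otimes\mathcal P^i$ have no higher cohomology. It follows that
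$$E_2^{a,2b}\cong H^{a+b}(\mathbb T,\wedge^b\mathcal A)\quad\text{for }a\geq1.$$

The quotient $M$ of $\mathcal A$ by the constant functions is constant of rank $k$, and $H^*(\mathbb T)=\wedge^*M$. Identify $H^i(\mathbb T,\wedge^bM)$ with $\Lambda^{i,b}$. The connecting maps of
$$0\to\wedge^{b-1}M\to\wedge^b\mathcal A\to\wedge^bM\to0$$
are then equal to $D$, up to a unit. For $a\geq1$ the map $D:\Lambda^{a+b-1,b}\to\Lambda^{a+b,b-1}$ is surjective by Lemma~\ref{lem-D}, and therefore
\begin{equation}\label{eq-E2}
E_2^{a,2b}\cong\ker D\cap\Lambda^{a+b,b}.
\end{equation}
The term $E_2^{0,2b}$ is the kernel of a map from $H^{2b}(\tilde F)$ to a free module. So all $E_2$-terms are free. The spectral sequence degenerates over $\Q$ for reasons of weight, and hence it degenerates over $R$. This proves the first statement.

The class $e_i$ lifts to $H^1(F)$, by pull-back from the N\'eron triangle in the $i$th factor. The lift lies in the ideal $W$ because $H^1(\tilde F)=0$. The classes $\omega_{ij}$ also lift. By Lemma~\ref{lem-D}, both $\mathrm{sp}$ and $\mathrm{sp}^+|_W$ are surjective. By \eqref{eq-E2}, the source and the target of $\mathrm{sp}^+|_W$ are free of the same rank.
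\end{pf}

In particular $H^*(F)=W\oplus\ker\mathrm{sp}^+$. A class on $X$ specializes to an invariant of the global monodromy, so its restriction to $F$ lies in $\ker\mathrm{sp}^+$. From now on $F$ denotes the union of the fibres over all the cusps.

\subsection{Odd degree}
Let $j$ be odd. Then $H^j(F)\subset W$, and so $H^j(X)\to H^j(F)$ is zero. Thus $H^j(X)^G$ is the cokernel of the map $H^{j-1}(F)^G\to H^j_c(U)^G$.

Let $\Lambda^i$ be the local system on $\Mm11$ with fibre $H^i(E^k)$. For odd $i$ it has no cohomology, because of the automorphism $-1$. So $H^j_c(U)^G=H^1_c(\Mm11,\Lambda^{j-1})$. The map above is $\mathrm{sp}$ followed by the boundary map from the local invariants at the cusp. Since $\mathrm{sp}$ is surjective, we get
$$H^j(X)^G=H^1_!(\Mm11,\Lambda^{j-1}).$$
By the K\"unneth formula, this is a direct sum of Tate twists of the groups $H_r:=H^1_!(\Mm11,\V^{\otimes r})$ with $r\leq12$ even.

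Since $6!$ is a unit, $\V^{\otimes r}=\V^{\otimes r/2}\otimes\V^{\otimes r/2}$ is a direct sum of twists of systems $\Sym^a\V\otimes\Sym^b\V$ with $a,b\leq6$. Modulo a prime $\ell\geq11$ these symmetric powers are self-dual, absolutely irreducible and pairwise non-isomorphic representations of $\SL_2(\Z)$. Hence every invariant of $\V^{\otimes r}/\ell$ lifts to an invariant of $\V^{\otimes r}$. This says that $H^1(\Mm11,\V^{\otimes r})$ has no $\ell$-torsion. So $H_r$ is torsion free, and so is the summand $\Sb$ of $H_{10}$.

The only cusp form for $\SL_2(\Z)$ of weight at most $14$ is the one of weight $12$. By the Eichler--Shimura isomorphism (see \cite{De}), $H_r\otimes\Q$ is a sum of copies of $\Sb_r\otimes\Q$, where $\Sb_r:=\Ll^{r/2-5}\otimes\Sb$. The evaluation map
$$\mathrm{Hom}(\Sb_r,H_r)\otimes\Sb_r\to H_r$$
is thus injective with finite cokernel. It is an isomorphism at every $\ell\geq13$, since there $\V^{\otimes r}$ is a direct sum of twists of symmetric powers. The Galois representation $\Sb/11\Sb$ is absolutely irreducible \cite{SD}. By the theorem of Burnside and Nakayama's lemma, the Galois group spans the ring of all $\Z_{11}$-linear endomorphisms of $\Sb_r\otimes\Z_{11}$. Every Galois stable $\Z_{11}$-lattice in a sum of copies of $\Sb_r\otimes\Q_{11}$ is therefore the tensor product of $\Sb_r$ with a $\Z_{11}$-lattice in the multiplicity space. So evaluation is an isomorphism also at $11$. This proves Proposition~\ref{prop-KS} for odd $j$.

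\subsection{Even degree}
Let $j$ be even and put $j':=2k+2-j$. By Poincar\'e duality, the torsion of $H^j(X)^G$ is dual to that of $H^{j'+1}(X)^G$. It is therefore zero.

Take $x\in H^j(X)^G$. Its restriction to $U$ lies in $H^j(U)^G=H^0(\Mm11,\Lambda^j)$, so it is a polynomial in the $\omega_{ij}$. After subtracting a polynomial in $G$-invariant divisors defined over $\Q$, we may assume that this restriction is zero. Then $x$ is the push-forward of a class $\varphi$ in $H_{j'}(F)=\mathrm{Hom}(H^{j'}(F),R)$.

Let $\varphi'$ be the functional that agrees with $\varphi$ on $\ker\mathrm{sp}^+$ and vanishes on $W$. It agrees with $\varphi$ on the image of $H^{j'}(X)$, so the two push-forwards differ by a torsion class. After averaging over $G$ they are equal. By Lemma~\ref{lem-F}, $\varphi'$ comes from $H_{j'}(\tilde F)$, and this group is generated by the classes of the toric strata. Hence $x$ is an $R$-linear combination of sums of $G$-orbits of strata of $F$.

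These sums are defined over $\Q$. Indeed, both $G$ and the Galois group permute the geometric cusps and act by isomorphisms between their N\'eron triangles. On the dual graphs, two such isomorphisms agree up to $\pm1$. The group $G$ is transitive on the cusps and contains $-1$, so every $G$-orbit of strata is Galois stable. This completes the proof of Proposition~\ref{prop-KS}. \qed

\end{document}
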